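\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\nn}{\nonumber}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}[1]{\mathbf{#1}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Capacity Theorem for\\[1mm] Cognitive Interference Channels with State}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The cognitive interference channel with an i.i.d.\ state is revisited in the case where the cognitive transmitter knows the state in advance and its receiver also observes the state. The capacity region, due to Duan and Liang, is derived by a short self-contained argument that applies to every discrete memoryless channel. Achievability is shown with a random code that is an ordinary superposition code for each fixed state sequence, so that no bins, typical sets or Fourier--Motzkin elimination are needed. In the converse, both bounds that involve the auxiliary random variable are read off from one telescoping sum. The bound on the auxiliary alphabet is improved from $|\cX_1||\cX_2||\cS|+1$ to $|\cX_2||\cS|+1$. The two Gaussian capacity theorems for this model are then deduced from the same single-letter bounds.
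\end{abstract}

\section{Introduction}

A cognitive radio that enters an occupied band can learn the message of the primary user, help to deliver it, and add a message of its own. It may also know in advance a signal that disturbs the receivers. The capacity region measures what these two kinds of knowledge are worth, and each kind has a well understood model. K\"orner and Marton \cite{KM} solved the broadcast channel with degraded message sets, and Liang et al.\ \cite{Liang} solved its cognitive counterpart with two transmitters. Gel'fand and Pinsker \cite{GP} found the capacity of a point-to-point channel whose state is known noncausally to the encoder, and Costa \cite{Costa} treated the Gaussian case.

Fewer capacity regions are known when a noncausal state is combined with several receivers. Steinberg \cite{Steinberg} solved the degraded broadcast channel whose state is known to the transmitter and to the stronger receiver. The extensions of this capacity result in \cite{DPS,AOJ} also assume degradedness. Lapidoth and Wang \cite{LW} solved the semideterministic broadcast channel with state, by a converse in which the choice of the auxiliary random variable depends on the code. Duan and Liang \cite{DL} added a state to the model of \cite{Liang} and used this method to find the capacity region when the state is known to the cognitive transmitter and its receiver. This is Theorem 12 of \cite{DL}, the one capacity theorem of that paper that places no condition on the channel.

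In this paper, we give a short proof of that theorem and of its Gaussian versions, Theorems 13 and 14 of \cite{DL}. We do not treat the other scenario of \cite{DL}, in which neither receiver knows the state. The only earlier proof that we know is the original one, and we now compare the two.

The achievability proof in \cite{DL} specializes a more general inner bound. That bound uses four codebook layers, three bin rates, eight covering and packing conditions, and Fourier--Motzkin elimination. We instead arrange that, for each state sequence, the codebook has exactly the law of a superposition code. The informed receiver can then use maximum likelihood decoding, and Markov's inequality bounds its error. The exact law comes from selecting codewords with exponential random variables. This device is the Poisson functional representation of Li and El Gamal \cite{LE}, and our decoder for the uninformed receiver adapts the Gel'fand--Pinsker decoder of Li and Anantharam \cite{LA}; see \cite{LL} for general networks. We do not need their Poisson matching lemma, only a one-line integral.

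The longest part of the converse in \cite{DL} is a sum-rate bound. Its derivation follows \cite{LW} and takes sixteen steps, with two uses of the Csisz\'ar sum identity. The difficulty is that the current state letter is correlated with the future outputs, which produces correction terms that must be cancelled. We use the independence of the state for the whole block, before passing to single letters, and these terms never appear. The sum-rate bound and the Gel'fand--Pinsker bound become two instances of one telescoping identity. The identity is classical \cite[Lemma 17.12]{CK}, and telescoping is already used for Gel'fand--Pinsker bounds in \cite{Kramer,DL}. The two candidate auxiliary variables, and the idea of choosing between them, are those of \cite{LW,DL}. We also prove the cardinality bound, which is stated without proof in \cite{DL}, in a stronger form.

For Gaussian channels, \cite{DL} returns to the code and derives a new outer bound for each of two degraded cases. We use the same entropy estimates, including the entropy power argument of Bergmans \cite{Bergmans}, but apply them to the general single-letter bounds. The two extra derivations are then unnecessary.

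Section \ref{sec:model} defines the model. Sections \ref{sec:dm} and \ref{sec:gauss} treat discrete memoryless and Gaussian channels, and Section \ref{sec:conc} concludes. The complete proof of the main theorem consists of Section \ref{sec:dm} and Appendices \ref{app:inner} and \ref{app:outer}.

\section{Channel Model}\label{sec:model}

We write $s_i^j=(s_i,\dots,s_j)$ and $s^j=s_1^j$. Logarithms are to base 2, and all rates are nonnegative.

\begin{definition}
A discrete memoryless cognitive interference channel with state is specified by a state distribution $P_S$ and a transition law $P_{YZ|X_1X_2S}$ on finite alphabets. Transmitter $k$ chooses $X_k\in\cX_k$, receiver 1 observes $Y$, and receiver 2 observes $Z$. The state letters $S_i\in\cS$ are i.i.d.\ with law $P_S$, and the channel acts independently at each use.
\end{definition}

\begin{definition}
In a $(2^{nR_1},2^{nR_2},n)$ code, the message $W_k$ is uniform over $\lceil 2^{nR_k}\rceil$ values, and $W_1,W_2,S^n$ are independent. The input $X_1^n$ is a function of $W_1$, and $X_2^n$ is a function of $(W_1,W_2,S^n)$. Receiver 1 estimates $W_1$ from $Y^n$, and receiver 2 estimates $(W_1,W_2)$ from $(Z^n,S^n)$. We denote by $P_e^{(n)}$ the probability that some estimate is wrong.
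\end{definition}

\begin{definition}
A pair $(R_1,R_2)$ is achievable if $P_e^{(n)}\to0$ along some sequence of such codes. The achievable pairs and their limit points form the capacity region.
\end{definition}

\section{Discrete Memoryless Channels}\label{sec:dm}

We call a distribution \emph{admissible} if it has the form $P_{X_1}P_SP_{UX_2|X_1S}P_{YZ|X_1X_2S}$, where $U$ takes values in a finite set $\cU$. For such a distribution, let
\begin{align}
F(U)&=I(X_1U;Y)-I(U;S|X_1)\nn\\
&=H(Y)-H(S)+H(S|X_1U)-H(Y|X_1U),\label{eq:F}\\
G(U)&=I(X_2;Z|X_1US)=H(Z|X_1US)-H(Z|X_1X_2S).\label{eq:G}
\end{align}
We first state an inner and an outer bound, and then combine them.

\begin{lemma}[Inner Bound]\label{lem:inner}
For every admissible distribution, the capacity region contains all rate pairs satisfying
\begin{align}
R_1&\le F(U)\nn\\
R_2&\le I(X_2;Z|X_1S)\nn\\
R_1+R_2&\le I(X_1X_2;Z|S)\nn\\
R_1+R_2&\le F(U)+G(U).\label{eq:region}
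\end{align}
\end{lemma}
\begin{proof}
We use a superposition code with layers $X_1$, $U$ and $X_2$, of which the last two depend on the state sequence. See Appendix \ref{app:inner}.
\end{proof}

\begin{lemma}[Outer Bound]\label{lem:outer}
For every $(2^{nR_1},2^{nR_2},n)$ code, there is an admissible distribution for which \eqref{eq:region} holds with $\delta_n=(R_1+R_2)P_e^{(n)}+2/n$ added to each right-hand side.
\end{lemma}
\begin{proof}
The first bound comes from comparing the entropy of $Y^n$ with that of $S^n$, and the last from comparing it with that of $(S^n,Z^n)$. See Appendix \ref{app:outer}.
\end{proof}

\begin{theorem}[Capacity]\label{thm:main}
A rate pair lies in the capacity region if and only if it satisfies \eqref{eq:region} for some admissible distribution. It suffices to take $|\cU|\le|\cX_2||\cS|+1$.
\end{theorem}
\begin{proof}
Sufficiency is Lemma \ref{lem:inner}. For necessity, we first shrink the alphabet of the variable $U$ given by Lemma \ref{lem:outer}. For each $x_1$ of positive probability, keep the laws $P_{X_2S|X_1=x_1,U=u}$ and vary the weights $P(u|x_1)\ge0$. Require that
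\[
P_{X_2S|X_1=x_1}\qquad\text{and}\qquad H(S|U,X_1=x_1)-H(Y|U,X_1=x_1)
\]
stay unchanged. These are $|\cX_2||\cS|+1$ linear equations, and they force the weights to sum to one. The linear function $H(Z|U,S,X_1=x_1)$ attains its maximum over this polytope at a vertex, where at most $|\cX_2||\cS|+1$ weights are nonzero. The new weights preserve $P_{X_1X_2SYZ}$ and $F(U)$, and do not decrease $G(U)$. Since $U$ enters \eqref{eq:F} and \eqref{eq:G} only together with $X_1$, we may relabel its surviving values separately for each $x_1$. This gives $|\cU|\le|\cX_2||\cS|+1$.

The admissible distributions on this fixed alphabet form a compact set, on which the bounds in \eqref{eq:region} are continuous. Hence the union of the regions \eqref{eq:region} is closed. Letting $\delta_n\to0$ along a convergent subsequence of distributions shows that it contains every achievable pair.
\end{proof}

\begin{remark}
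Lemma \ref{lem:inner} holds for every finite $\cU$, so any larger cardinality bound gives the same region. With the bound $|\cX_1||\cX_2||\cS|+1$, Theorem \ref{thm:main} is exactly Theorem 12 of \cite{DL}.
\end{remark}

\section{Gaussian Channels}\label{sec:gauss}

We now turn to the channel
\[
Y=X_1+aX_2+S+N_1,\qquad Z=bX_1+X_2+cS+N_2,
\]
where $S\sim\mathcal N(0,Q)$, and the noises $N_1,N_2\sim\mathcal N(0,1)$ are i.i.d.\ over time and independent of the messages and the state. The inputs must satisfy $\sum_iX_{ki}^2\le nP_k$, and $P_1,P_2,Q>0$. Let $\gamma(x)=\frac12\log(1+x)$. For $\rho_{21}^2+\rho_{2s}^2\le1$, put $\bar P=(1-\rho_{21}^2-\rho_{2s}^2)P_2$ and
\[
A=\gamma\left(\frac{(\sqrt{P_1}+a\rho_{21}\sqrt{P_2})^2}{1+a^2\bar P+(\sqrt Q+a\rho_{2s}\sqrt{P_2})^2}\right),\qquad
B=\gamma\left((b\sqrt{P_1}+\rho_{21}\sqrt{P_2})^2+\bar P\right).
\]
The next two statements are Theorems 13 and 14 of \cite{DL}, where $t$ is called $P_2''$.

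\begin{theorem}[Capacity]\label{thm:weak}
If $|a|\le1$, the capacity region is the union, over $\rho_{21}^2+\rho_{2s}^2\le1$ and $0\le t\le\bar P$, of the regions
\[
R_1\le A+\gamma(a^2\bar P)-\gamma(a^2t),\qquad R_2\le\gamma(t),\qquad R_1+R_2\le B.
\]
\end{theorem}

\begin{theorem}[Capacity]\label{thm:strong}
If $|a|>1$, the capacity region is the union, over $\rho_{21}^2+\rho_{2s}^2\le1$, of the regions
\[
R_2\le\gamma(\bar P),\qquad R_1+R_2\le B,\qquad R_1+R_2\le A+\gamma(a^2\bar P).
\]
\end{theorem}
\begin{proof}[Proof of Theorems \ref{thm:weak} and \ref{thm:strong}]
Both regions result from evaluating \eqref{eq:region} under the power constraints. See Appendix \ref{app:gauss}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have reproved the capacity theorem of Duan and Liang, with a smaller auxiliary alphabet, and obtained its Gaussian versions from the same four bounds. Both halves of the proof rely on receiver 2 observing the state. In the direct part, this lets it compute the codeword of every message. In the converse, it lets us treat $(S,Z)$ as a single output, which plays the same role in the sum-rate bound as $S$ does in the Gel'fand--Pinsker bound.

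\appendix
\vspace{8mm}
\noindent{\Large\bf Appendix}

\section{Proof of Lemma \ref{lem:inner}}\label{app:inner}

We need one fact. Let $q$ be a distribution on a finite set, let $T(u)$ be independent unit exponential variables, and let $\tau=\min_uT(u)/q(u)$, where division by zero gives $\infty$. For $t\ge0$,
\begin{equation}\label{eq:race}
\Pr\{u\text{ is the minimizer},\ \tau>t\}=\int_t^\infty q(u)e^{-q(u)r}\prod_{v\ne u}e^{-q(v)r}\,dr=q(u)e^{-t}.
\end{equation}
Thus the minimizer has law $q$, and $\tau$ is a unit exponential variable.

Boldface letters denote sequences of length $n$. We write $p$ for the $n$-fold product of the given admissible distribution, and for its marginals and conditionals.

\medskip\noindent\textit{Rate Splitting:}
Put $r_1=R_1$, $r_3=\min\{R_2,G(U)\}$ and $r_2=R_2-r_3$. With $C_1=S$, $C_2=(S,X_1)$ and $C_3=(S,X_1,U)$, the bounds \eqref{eq:region} give
\begin{equation}\label{eq:rates}
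r_1+r_2\le F(U),\qquad r_k+\dots+r_3\le I(X_1X_2;Z|C_k)\quad(k=1,2,3).
\end{equation}
Fix $0<\theta<1$, and let $m_k$ range over $M_k=\lceil2^{n\theta r_k}\rceil$ values. The index $m_1$ carries $W_1$ at rate $\theta R_1$, and the pair $(m_2,m_3)$ carries $W_2$ at rate $\theta R_2$.

\medskip\noindent\textit{Code Construction:}
Each draw below uses fresh randomness.
\begin{enumerate}
\item For each $m_1$, draw $\bs x_1(m_1)$ from $p(\bs x_1)$.
\item For each $(m_1,m_2)$ and each $\bs u\in\cU^n$, draw a unit exponential variable $T(m_1,m_2,\bs u)$. For each state sequence $\bs s$, set
\[
\bs u(m_1,m_2,\bs s)=\arg\min_{\bs u}\frac{T(m_1,m_2,\bs u)}{p(\bs u|\bs x_1(m_1),\bs s)}.
\]
\item For each $m=(m_1,m_2,m_3)$ and each $\bs s$, draw $\bs x_2(m,\bs s)$ from $p(\bs x_2|\bs x_1(m_1),\bs u(m_1,m_2,\bs s),\bs s)$.
\end{enumerate}
By \eqref{eq:race}, for fixed $\bs s$ this is a superposition code whose layers are drawn from $p(\bs x_1)=p(\bs x_1|\bs s)$, $p(\bs u|\bs x_1,\bs s)$ and $p(\bs x_2|\bs x_1,\bs u,\bs s)$.

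\medskip\noindent\textit{Encoding:}
The transmitters send $\bs x_1(m_1)$ and $\bs x_2(m,\bs s)$.

\medskip\noindent\textit{Decoding:}
Receiver 1 maximizes the score $p(\bs u,\bs y|\bs x_1(m_1))/T(m_1,m_2,\bs u)$ over $(m_1,m_2,\bs u)$ and outputs $m_1$. Receiver 2 maximizes the likelihood $p(\bs z|\bs x_1(m_1),\bs x_2(m,\bs s),\bs s)$ over $m$.

\medskip\noindent\textit{Error Analysis:}
We count ties as errors, and assume by symmetry that $m=(1,1,1)$ is sent. The resulting sequences $(\bs S,\bs X_1,\bs U,\bs X_2,\bs Y,\bs Z)$ have exactly the law $p$, and $\tau=T(1,1,\bs U)/p(\bs U|\bs X_1,\bs S)$ is a unit exponential variable. Let $D$ denote these sequences together with $\tau$. As in the random coding union bound \cite{PPV}, we bound the error probability conditionally on $D$.

At receiver 1, the triple $(1,1,\bs U)$ has score $\sigma=p(\bs U,\bs Y|\bs X_1)/(\tau\,p(\bs U|\bs X_1,\bs S))$. For $m_1\ne1$, the variables $\bs x_1(m_1)$, $T(m_1,m_2,\bs u)$ and $D$ are independent. Since $\Pr\{T\le x\}\le x$, the score of $(m_1,m_2,\bs u)$ reaches $\sigma$ with conditional probability at most
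\[
\sum_{\bs x_1}p(\bs x_1)\,p(\bs u,\bs Y|\bs x_1)/\sigma=p(\bs u,\bs Y)/\sigma.
\]
Summing over $\bs u$, $m_2$ and $m_1\ne1$ bounds the conditional error probability by
\begin{equation}\label{eq:err1}
\tau\,(M_1M_2-1)\,\frac{p(\bs Y)\,p(\bs U|\bs X_1,\bs S)}{p(\bs U,\bs Y|\bs X_1)}.
\end{equation}

At receiver 2, consider a message $m$ that first differs from $(1,1,1)$ in coordinate $k$. It shares $\bs C_k$ with the sent message, and its remaining layers use randomness independent of $D$. Given $D$, its two codewords therefore have law $p(\bs x_1,\bs x_2|\bs C_k)$, and its likelihood has mean $p(\bs Z|\bs C_k)$. By Markov's inequality and the union bound, such messages cause an error with conditional probability at most
\begin{equation}\label{eq:err2}
(M_k\cdots M_3-1)\,\frac{p(\bs Z|\bs C_k)}{p(\bs Z|\bs X_1,\bs X_2,\bs S)}\qquad(k=1,2,3).
\end{equation}

In each of these four bounds, minus the logarithm of the fraction is a sum of $n$ i.i.d.\ terms. Their mean $\mu$ is the right-hand side of the corresponding inequality in \eqref{eq:rates}. For \eqref{eq:err1}, this is the identity $H(Y)+H(U|X_1S)-H(UY|X_1)=F(U)$. If $\mu=0$, the rates in that inequality vanish, and the integer factor in the bound is zero. If $\mu>0$, the integer factor is at most $8\cdot2^{n\theta\mu}$, and the bound tends to zero in probability by the law of large numbers. The factor $\tau$ does not affect this, since its law does not depend on $n$.

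A conditional probability is at most one, so the error probability averaged over the codes tends to zero. Hence some sequence of fixed codes achieves $(\theta R_1,\theta R_2)$. Letting $\theta\to1$ completes the proof.\qed

\section{Proof of Lemma \ref{lem:outer}}\label{app:outer}

Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and let $(X_1,X_2,S,Y,Z)$ be the letters at time $J$. Define
\[
K=(J,W_1,Y^{J-1},S_{J+1}^n),\qquad L=(K,Z_{J+1}^n).
\]
The letter $S$ has law $P_S$ and is independent of $(J,W_1)$, which determines $X_1$. Given $(L,X_1,X_2,S)$, the pair $(Y,Z)$ follows the channel law. Thus $U=K$ and $U=L$ are both admissible, and each determines $X_1$.

We have $H(Y^n)\le nH(Y)$, $H(S^n|W_1)=nH(S)$ and $H(Z^n|W_1W_2S^n)=nH(Z|X_1X_2S)$. Therefore
\begin{align}
I(W_1;Y^n)&\le nH(Y)-nH(S)+H(S^n|W_1)-H(Y^n|W_1),\label{eq:b1}\\
I(W_2;Z^n|W_1S^n)&=H(Z^n|W_1S^n)-nH(Z|X_1X_2S),\label{eq:b2}\\
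I(W_1W_2;Z^n|S^n)&=H(Z^n|S^n)-nH(Z|X_1X_2S).\label{eq:b3}
\end{align}
By Fano's inequality, the left-hand sides are at least $nR(1-P_e^{(n)})-1$ for $R=R_1$, $R_2$ and $R_1+R_2$, respectively. The second and third bounds in \eqref{eq:region} follow at once, because $H(Z^n|W_1S^n)\le nH(Z|X_1S)$ and $H(Z^n|S^n)\le nH(Z|S)$.

For the other two bounds, note that any random sequence $V^n$ satisfies
\begin{align*}
H(V^n|W_1)-H(Y^n|W_1)&=\sum_{i=1}^n\big[H(Y^{i-1}V_i^n|W_1)-H(Y^iV_{i+1}^n|W_1)\big]\\
&=\sum_{i=1}^n\big[H(V_i|W_1Y^{i-1}V_{i+1}^n)-H(Y_i|W_1Y^{i-1}V_{i+1}^n)\big].
\end{align*}
For $V_i=S_i$ this equals $n[H(S|K)-H(Y|K)]$, so the right-hand side of \eqref{eq:b1} is $nF(K)$. For $V_i=(S_i,Z_i)$ it equals $n[H(SZ|L)-H(Y|L)]$, so the right-hand sides of \eqref{eq:b1} and \eqref{eq:b2} add up to $n[F(L)+G(L)]$. Hence
\[
R_1\le F(K)+\delta_n,\qquad R_1+R_2\le F(L)+G(L)+\delta_n.
\]
Let $U$ be whichever of $K$ and $L$ has the larger value of $F$. Since conditioning reduces entropy, \eqref{eq:G} gives $G(K)\ge G(L)$. Both inequalities therefore hold with $U$ in place of $K$ and $L$.\qed

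\section{Proof of Theorems \ref{thm:weak} and \ref{thm:strong}}\label{app:gauss}

\noindent\textit{Achievability:}
Let $X_1\sim\mathcal N(0,P_1)$, $X'\sim\mathcal N(0,\bar P-t)$, $X''\sim\mathcal N(0,t)$ and $S$ be independent, and set
\begin{equation}\label{eq:gin}
X_2=\rho_{21}\sqrt{P_2/P_1}\,X_1+\rho_{2s}\sqrt{P_2/Q}\,S+X'+X''.
\end{equation}
Computing variances gives
\begin{equation}\label{eq:gval}
\begin{aligned}
I(X_1;Y)&=A,& I(X_2;Y|X_1S)&=\gamma(a^2\bar P),\\
I(X_1X_2;Z|S)&=B,& I(X_2;Z|X_1S)&=\gamma(\bar P).
\end{aligned}
\end{equation}
We use Costa's identity \cite{Costa}: if $X\sim\mathcal N(0,v)$, $N\sim\mathcal N(0,\nu)$ and a centered Gaussian $S'$ are independent, then $U=X+\frac{v}{v+\nu}S'$ satisfies $I(U;X+S'+N)-I(U;S')=\gamma(v/\nu)$. Apart from a multiple of $X_1$, the output $Y$ equals $X+S'+N$ with
\[
X=aX',\qquad S'=(1+a\rho_{2s}\sqrt{P_2/Q})S,\qquad N=aX''+N_1.
\]
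The corresponding $U$ has $F(U)=A+\gamma(a^2\bar P)-\gamma(a^2t)$. It also has $G(U)\ge\gamma(t)$, because it is a function of $(X',S)$. So the pairs in Theorem \ref{thm:weak} satisfy \eqref{eq:region}, and with $t=0$ so do those in Theorem \ref{thm:strong}.

Three adjustments let us apply Appendix \ref{app:inner}. First, if $U$ is not constant, then $F(U)>0$, and we replace $U$ by increasingly fine finite quantizations. This does not decrease $G(U)$ or increase $I(U;S|X_1)$, and $I(X_1U;Y)$ converges to its unquantized value.

Second, the other alphabets may stay continuous. We read $p$ as a density in $\bs y$ and $\bs z$, and the log-likelihood ratios are integrable because the mutual informations are finite. To make $\bs x_2(m,\bs s)$ measurable in $\bs s$, we generate it by conditional quantile functions from $n$ independent uniform variables attached to $m$. The law of the codebook for each fixed $\bs s$ is unchanged.

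Third, we design the code for slightly smaller powers, and an encoder sends the zero sequence if its codeword violates the power constraint. This event has vanishing probability, and the bounds are continuous in the powers.

\medskip\noindent\textit{Converse:}
Appendix \ref{app:outer} holds with differential entropies and with $U$ no longer finite. All entropies in it are finite, since the block entropies are bounded above through second moments and below through the entropies of the state and the noise. We obtain \eqref{eq:region} up to $\delta_n$, with $EX_k^2\le P_k$ and $EX_1S=0$.

Set $\rho_{21}=EX_1X_2/\sqrt{P_1P_2}$ and $\rho_{2s}=EX_2S/\sqrt{P_2Q}$. Raising the diagonal of the second-moment matrix of $(X_1,S,X_2)$ to $(P_1,Q,P_2)$ increases it in the positive semidefinite order. Hence $\rho_{21}^2+\rho_{2s}^2\le1$, and the new matrix is the covariance of the Gaussian inputs \eqref{eq:gin}. Let $h^*$ denote entropy under those inputs. If a scalar $V$ and a vector $V'$ are linear in $(X_1,S,X_2,N_1,N_2)$, and $\lambda\cdot V'$ is the regression of $V$ on $V'$ under the Gaussian inputs, then
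\begin{equation}\label{eq:maxent}
h(V|V')\le\tfrac12\log\big(2\pi e\,E(V-\lambda\cdot V')^2\big)\le h^*(V|V').
\end{equation}
With \eqref{eq:gval}, this gives $I(X_1X_2;Z|S)\le B$ and $I(X_2;Z|X_1S)\le\gamma(\bar P)$. Since $G(U)\le I(X_2;Z|X_1S)$, we can write $G(U)=\gamma(t)$ with $0\le t\le\bar P$. Put $C=(X_1,U,S)$. By \eqref{eq:F}, \eqref{eq:maxent} and \eqref{eq:gval},
\begin{align}
F(U)&=h(Y)-h(S)+h(S|X_1UY)-h(Y|C)\nn\\
&\le h^*(Y)-h(S)+h^*(S|X_1Y)-h(Y|C)\nn\\
&=h^*(Y)-h^*(Y|X_1)+h^*(Y|X_1S)-h(Y|C)\nn\\
&=A+\gamma(a^2\bar P)-I(X_2;Y|C).\label{eq:Fg}
\end{align}
Given $C$, the outputs $Y$ and $Z$ are equivalent to $aX_2+N_1$ and $X_2+N_2$. In both cases below, we remove $\delta_n$ by passing to a subsequence along which $(\rho_{21},\rho_{2s},t)$ converges.

If $|a|>1$, the channel to $X_2+N_2$ is a degraded version of the channel to $aX_2+N_1$, so $G(U)\le I(X_2;Y|C)$. Then \eqref{eq:Fg} gives $F(U)+G(U)\le A+\gamma(a^2\bar P)$, which proves Theorem \ref{thm:strong}.

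If $|a|\le1$, we use the conditional entropy power inequality \cite[Ch.~2]{EK}: for $N\sim\mathcal N(0,\nu)$ independent of $(V,C)$,
\[
2^{2h(V+N|C)}\ge2^{2h(V|C)}+2\pi e\nu.
\]
Taking $V=a(X_2+N_2)$ and $\nu=1-a^2$ gives $I(X_2;Y|C)\ge\gamma(a^2t)$, which also holds trivially for $a=0$. By \eqref{eq:Fg},
\[
R_1\le A+\gamma(a^2\bar P)-\gamma(a^2t),\qquad R_1+R_2\le A+\gamma(a^2\bar P)-\gamma(a^2t)+\gamma(t).
\]
If $R_2\le\gamma(t)$, the pair lies in the region of Theorem \ref{thm:weak}. Otherwise, increase $t$ until $\gamma(t)=R_2$, which keeps $t\le\bar P$. The second inequality remains true, because $\gamma(t)-\gamma(a^2t)$ is nondecreasing. It is now the required bound on $R_1$.\qed

\end{document}
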